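\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Globally irreducible quantum Weyl modules]{Globally Irreducible Quantum Weyl Modules are Minuscule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof that a Weyl module for the quantum group
$U_\zeta(\g)$ is irreducible at every root of unity $\zeta$ if and only if its
highest weight is minuscule. This corrects a theorem of Garibaldi, Guralnick and
Nakano, whose list also contains the adjoint module for $E_8$. That module is
reducible precisely when $\zeta$ has order $60$. We also prove that their
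statement holds as written once this one order is excluded.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl module for a split simple algebraic group remains irreducible over all
fields exactly when it is minuscule or is the adjoint module for $E_8$. This was
conjectured by Gross and proved by Garibaldi, Guralnick and Nakano \cite{GGN}.
Jantzen \cite{Jan:max} then proved a sharper form.

Now let $\g$ be a complex simple Lie algebra, and let $U_\zeta(\g)$ be Lusztig's
quantum group with divided powers. A quantum Weyl module $\Delta_\zeta(\la)$ is
called \emph{globally irreducible} if it is irreducible for all roots of unity
$\zeta$. Theorem 1.1 of \cite{GGN:q} asserts that this happens if and only if
$\la$ is minuscule or is the highest root $\alpha_0$ of $E_8$. \emph{The assertion
about $E_8$ is false}, so that theorem cannot be proved as stated. We prove the
following corrected form, which contains the rest of it.

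\begin{thm}\label{MT}
Let $\la$ be a dominant weight for a complex simple Lie algebra $\g$. Then
$\Delta_\zeta(\la)$ is globally irreducible if and only if $\la$ is minuscule.
\end{thm}

A supplement shows that the statement in \cite{GGN:q} becomes true if one omits
the roots of unity of order $60$, or if one allows only prime power orders.

\begin{thm}\label{orders}
Let $\la$ be a dominant weight that is not minuscule.
\begin{enumerate}
\item\label{orders.E8} If $\g$ has type $E_8$ and $\la=\alpha_0$, then
$\Delta_\zeta(\la)$ is reducible if and only if $\zeta$ has order $60$.
\item\label{orders.pp} In every other case, $\Delta_\zeta(\la)$ is reducible for
some $\zeta$ of prime power order.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{MT} looks at a single weight space. Let $\mu$ be maximal
among the dominant weights below $\la$. All weights above $\mu$ are conjugate to
$\la$, which lets us write down a determinant that detects maximal vectors of
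weight $\mu$. It is a Laurent polynomial with more than one term, so it vanishes
at some $\zeta\in\C^\times$. This $\zeta$ must be a root of unity, since Weyl
modules are irreducible at all other parameters. The determinant never has to be
evaluated.

By comparison, the argument in \cite{GGN:q} is an induction on the rank through
Levi subalgebras. It also uses the irreducibility criterion for
$\mathfrak{sl}_2$, explicit models of several modules, a check of the fundamental
weights in each type, and translation functors. None of these is needed here. We
do use complete reducibility away from roots of unity, but the proof of
Theorem \ref{orders} shows that even this can be avoided.

Two ingredients come from earlier work. The weight $\mu$ is the one studied in
\cite{Jan:max}, in answer to a question from \cite{GGN}. Jantzen shows that,
apart from one case in type $E_8$, it is the highest weight of a composition
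factor of the Weyl module in some characteristic. He gives two proofs, one of
which relies on no classification other than that of root systems. We have not
compared Section \ref{analysis} in detail with those proofs, and we claim no
originality for its specialization at $q=1$. Second, for $\la=\alpha_0$ our
matrix is the one used in \cite[\S5]{GGN:q}, which comes from the formulas in
\cite[5A.2]{Jan:q}; see also \cite[\S2.2]{HK}. What we add is the quantum matrix
for arbitrary $\la$, and the degree argument that replaces the case analysis.

\section{Definitions and notation}

\subsection{Roots and Weights:}
Write $\Phi$ for the root system of $\g$, $W$ for its Weyl group, and
$\alpha_1,\dots,\alpha_n$ for the simple roots in Bourbaki's numbering. Short
roots have squared length $2$, and $d_i=\langle\alpha_i,\alpha_i\rangle/2$. The
highest short root is $\alpha_0$. We write $\nu\le\la$ if $\la-\nu$ is a sum of
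simple roots. A dominant weight is \emph{minuscule} if no dominant weight lies
strictly below it; as in \cite{GGN:q}, this includes $0$.

For $\la$ dominant, let $\Pi(\la)$ be the set of weights of the irreducible
$\g$-module of highest weight $\la$. We use the following facts freely
\cite[\S\S13, 21]{Hum}. The set $\Pi(\la)$ is the union of the $W$-orbits of the
dominant weights $\le\la$, and its root strings are unbroken. Each
$\nu\in\Pi(\la)$ satisfies $|\nu|\le|\la|$ and is $\le$ its dominant conjugate.
The weights in $W\la$ have multiplicity one.

\subsection{Quantum Groups:}
For $m\ge0$ put $[m]_q=q^{m-1}+q^{m-3}+\dots+q^{1-m}$ and $[-m]_q=-[m]_q$. Put
$q_i=q^{d_i}$ and $\zeta_i=\zeta^{d_i}$. For \emph{any} $\zeta\in\C^\times$, let
$U_\zeta(\g)$ be the specialization at $q=\zeta$ of Lusztig's form over
$\mathcal A=\QQ[q,q^{-1}]$, with divided powers $E_i^{(r)}$ and $F_i^{(r)}$. All
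modules are of type 1 and are sums of their weight spaces. On a vector $v$ of
weight $\nu$, the commutation formulas \cite[23.1.3]{Lus} read
\begin{align}
E_jF_iv&=F_iE_jv+\delta_{ij}\,[\langle\nu,\alpha_i^\vee\rangle]_{\zeta_i}\,v,
\label{comm}\\
F_i^{(m)}E_i^{(m)}v&=\sum_{s=0}^m
\begin{bmatrix}-\langle\nu,\alpha_i^\vee\rangle\\ s\end{bmatrix}_{\zeta_i}
E_i^{(m-s)}F_i^{(m-s)}v.\label{comm2}
\end{align}

\subsection{Weyl modules:}
The Weyl module $\Delta_\zeta(\la)$ is the specialization at $q=\zeta$ of the
$\mathcal A$-lattice generated by a highest weight vector in the generic
irreducible module of highest weight $\la$. Equivalently, it is the dual of an
induced module, as in \cite{GGN:q}. We need two standard properties.
\begin{itemize}
\item[(W1)] $\Delta_\zeta(\la)$ is generated from a vector of weight $\la$ by the
$F_i^{(r)}$. For every $\zeta$, its character is that of the irreducible
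$\g$-module of highest weight $\la$. See \cite[\S11.2]{CP}.
\item[(W2)] If $\zeta$ is not a root of unity, then finite-dimensional
$U_\zeta(\g)$-modules are completely reducible, so $\Delta_\zeta(\la)$ is
irreducible. See \cite{Ros} or \cite[\S10.1]{CP}.
\end{itemize}

A \emph{maximal vector} is a nonzero weight vector killed by all $E_i^{(r)}$ with
$r\ge1$. Every nonzero submodule of $\Delta_\zeta(\la)$ contains one, and a
maximal vector of weight $\nu$ generates a submodule whose weights are $\le\nu$.
So $\Delta_\zeta(\la)$ is reducible if and only if it has a maximal vector of
weight other than $\la$. From now on we write $V=\Delta_\zeta(\la)$.

\section{Extremal weights}

\begin{lemma}\label{extremal}
Let $\nu\in W\la$ and suppose that $m=-\langle\nu,\alpha_i^\vee\rangle>0$. Then
$E_i^{(m)}\colon V_\nu\to V_{\nu+m\alpha_i}$ is an isomorphism with inverse
$F_i^{(m)}$. In particular, no maximal vector has weight in
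$W\la\setminus\{\la\}$.
\end{lemma}

\begin{proof}
For $r\ge1$ we have $|\nu-r\alpha_i|>|\nu|=|\la|$, so $F_i^{(r)}V_\nu=0$. Hence
\eqref{comm2} reduces to $F_i^{(m)}E_i^{(m)}v=v$ for $v\in V_\nu$. Both weight
spaces are lines, since $\nu+m\alpha_i$ is a reflection of $\nu$. The last claim
holds because $\la$ is the only dominant weight in $W\la$.
\end{proof}

\section{Analysis of $\Delta_\zeta(\la)_\mu$}\label{analysis}

In this section $\la$ is not minuscule, and $\mu$ is maximal among the dominant
weights $<\la$. Then $\mu\in\Pi(\la)$. If $\nu\in\Pi(\la)$ and $\nu>\mu$, then the
dominant conjugate of $\nu$ is also $>\mu$, so it equals $\la$. Thus
\begin{equation}\label{above}
\text{every $\nu\in\Pi(\la)$ with $\nu>\mu$ lies in $W\la$.}
\end{equation}
Such a weight has length $|\la|$ and multiplicity one. Put
\[
I=\{i:\mu+\alpha_i\in\Pi(\la)\},\qquad m_i=\langle\mu,\alpha_i^\vee\rangle+2\ge2 .
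\]
The set $I$ is nonempty, because $\mu$ is not the highest weight. Let $\Gamma$ be
the graph on $I$ in which distinct $i$ and $j$ are joined when
$\mu+\alpha_i+\alpha_j\in\Pi(\la)$. Define an $I\times I$ matrix $D(q)$ by
\[
D(q)_{ij}=\begin{cases}
[m_i]_{q_i}&\text{if $i=j$,}\\
1&\text{if $i$ and $j$ are joined in $\Gamma$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{basic}
With this notation, the following hold.
\begin{enumerate}
\item\label{basic.string} $\mu+r\alpha_i\notin\Pi(\la)$ for $1\le i\le n$ and
$r\ge2$.
\item\label{basic.edge} If $i$ and $j$ are joined, then
$\langle\mu+\alpha_i,\alpha_j^\vee\rangle=-1$, that is,
$\langle\alpha_i,\alpha_j^\vee\rangle=1-m_j<0$. So $\Gamma$ is a subgraph of the
Dynkin diagram and has no cycles.
\item\label{basic.det} $\det D(q)$ is not identically zero, and it has a zero in
$\C^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
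\eqref{basic.string} Otherwise $\mu+\alpha_i$ and $\mu+r\alpha_i$ are both weights,
and they have the same length by \eqref{above}. But $|\mu+x\alpha_i|$ is strictly
increasing for $x\ge0$, since $\mu$ is dominant.

\eqref{basic.edge} By \eqref{above}, $|\mu+\alpha_i+\alpha_j|^2=|\mu+\alpha_i|^2$.
Expanding gives
$2\langle\mu+\alpha_i,\alpha_j\rangle=-\langle\alpha_j,\alpha_j\rangle$.

\eqref{basic.det} The $i$-th diagonal entry has leading term $q^{d_i(m_i-1)}$, of
positive degree, and the other entries are constant. So $\det D(q)$ has leading
term $q^N$, where $N=\sum_{i\in I}d_i(m_i-1)>0$. Since $D(q^{-1})=D(q)$, it follows
that $q^N\det D(q)$ is a polynomial of degree $2N$ with constant term $1$.
\end{proof}

\begin{thm}\label{criterion}
Let $\zeta\in\C^\times$. Then $\Delta_\zeta(\la)$ has a maximal vector of weight
$\mu$ if and only if $\det D(\zeta)=0$.
\end{thm}

\begin{proof}
Let $M=\bigoplus_{i\in I}V_{\mu+\alpha_i}$, a direct sum of lines. Consider
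\[
M\xrightarrow{\ F\ }V_\mu\xrightarrow{\ E\ }M,
\]
where $F$ acts as $F_i$ on the $i$-th summand and $Ev=\sum_{j\in I}E_jv$. By (W1)
and Lemma \ref{basic}\eqref{basic.string}, the map $F$ is surjective, and the
maximal vectors of weight $\mu$ are the nonzero elements of $\ker E$.

We compute $EF$. If $i$ and $j$ are joined, then by Lemmas
\ref{basic}\eqref{basic.edge} and \ref{extremal} the maps
\[
V_{\mu+\alpha_i}\xrightarrow{\ E_j\ }V_{\mu+\alpha_i+\alpha_j}
\xleftarrow{\ E_i\ }V_{\mu+\alpha_j}
\]
are isomorphisms, with inverses $F_j$ and $F_i$. As $\Gamma$ has no cycles, we can
choose nonzero vectors $v_i\in V_{\mu+\alpha_i}$ with $E_jv_i=E_iv_j$ along every
edge: choose one vector in each component and propagate it. Now \eqref{comm} gives
\[
E_jF_iv_i=\begin{cases}
[m_i]_{\zeta_i}\,v_i&\text{if $j=i$, since $E_iv_i=0$;}\\
F_iE_jv_i=F_iE_iv_j=v_j&\text{if $i$ and $j$ are joined;}\\
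F_iE_jv_i=0&\text{otherwise.}
\end{cases}
\]
So the matrix of $EF$ in the basis $(v_i)$ is $D(\zeta)$.

By Lemma \ref{basic}\eqref{basic.det}, this matrix is invertible for some $\zeta$.
For that $\zeta$ the surjection $F$ is injective, so $\dim V_\mu=|I|$. This
dimension does not depend on $\zeta$, so $F$ is bijective for every $\zeta$. Hence
$\ker E\ne0$ if and only if $\det D(\zeta)=0$.
\end{proof}

\section{Verification of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{MT}]
If $\la$ is minuscule, then $\Pi(\la)=W\la$, and Lemma \ref{extremal} shows that
$\Delta_\zeta(\la)$ is irreducible for every $\zeta$.

If $\la$ is not minuscule, Lemma \ref{basic}\eqref{basic.det} provides
$\zeta\in\C^\times$ with $\det D(\zeta)=0$. Then $\Delta_\zeta(\la)$ is reducible
by Theorem \ref{criterion}, and $\zeta$ is a root of unity by (W2).
\end{proof}

\section{The order of $\zeta$}

It remains to prove Theorem \ref{orders}, for which we evaluate the determinant.
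For a set $S$ of vertices of $\Gamma$, let $\delta(S)$ be the corresponding
principal minor of $D(q)$. If $i\in S$ has exactly one neighbor $j$ in $S$, then
expansion along row $i$ gives
\begin{equation}\label{leaf}
\delta(S)=[m_i]_{q_i}\,\delta(S\setminus\{i\})-\delta(S\setminus\{i,j\}).
\end{equation}
In particular, a path on $r$ vertices with all diagonal entries $[2]_t$ has
determinant $[r+1]_t$, because $[2]_t[r]_t-[r-1]_t=[r+1]_t$.

\subsection{The adjoint module for $E_8$}
Here $\Pi(\alpha_0)=\Phi\cup\{0\}$. So $\mu=0$, every $m_i$ is $2$, and $\Gamma$ is
the whole Dynkin diagram. Applying \eqref{leaf} at the vertex $2$ gives
\begin{align*}
q^8\det D(q)&=q^8\bigl([2]_q[8]_q-[3]_q[5]_q\bigr)\\
&=q^{16}+q^{14}-q^{10}-q^8-q^6+q^2+1
=\frac{q^{20}-q^{10}+1}{q^4-q^2+1}.
\end{align*}
The numerator has simple zeros at the roots of unity of orders $12$ and $60$, and
the denominator at those of order $12$. So this is the $60$th cyclotomic
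polynomial. By Lemma \ref{extremal}, a maximal vector of weight other than
$\alpha_0$ must have weight $0$. Theorem \ref{criterion} therefore proves
Theorem \ref{orders}\eqref{orders.E8}. \qed

\begin{rmk*}
The same polynomial appears in the proof of \cite[Theorem 5.1]{GGN:q}. It is
declared there not to be cyclotomic, on the ground that $\varphi(\ell)=16$ forces
$\ell=17$. But $\varphi(60)=16$ as well.
\end{rmk*}

\subsection{End of the proof of Theorem \ref{orders}}
Let $S$ be a connected component of $\Gamma$, with $r$ vertices. Then $\delta(S)$
divides $\det D(q)$. We claim that, outside case \eqref{orders.E8}, $\delta(S)$ is
divisible by $[m]_{q^d}$ for some $m\ge2$ and $d\ge1$.

This is clear if $r=1$, so let $r\ge2$. Since the Dynkin diagram is a tree, $S$ is
a connected subdiagram of it. By Lemma \ref{basic}\eqref{basic.edge}, we have
$m_j=1-\langle\alpha_i,\alpha_j^\vee\rangle$ for \emph{every} neighbor $i$ of $j$
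in $S$. If $S$ is simply laced, then all its diagonal entries equal $[2]_t$, where
$t$ is the common value of the $q_i$ on $S$. Otherwise let $j$ be the short end of
the unique multiple bond. Then $m_j>2$, so $j$ has no other neighbor in $S$. Hence
$S$ has type $B_r$ with $m_j=3$ or type $G_2$ with $m_j=4$, and the other $m_i$
equal $2$.

If $S$ has type $E_8$, then $\Phi=E_8$ and $\mu=0$. By \eqref{above}, $\la$ is then
conjugate to a root, and we are in case \eqref{orders.E8}. For the other types,
\eqref{leaf} gives the following table, which proves the claim.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
S&\delta(S)&\text{divisible by}\\ \hline
A_r&[r+1]_t&[r+1]_t\\
D_r&[2]_t[r]_t-[2]_t[r-2]_t&[2]_t\\
E_6&[2]_t[6]_t-[3]_t[3]_t&[3]_t\\
E_7&[2]_t[7]_t-[3]_t[4]_t&[2]_t\\
B_r&[3]_q[r]_{q^2}-[r-1]_{q^2}=[2r+1]_q&[2r+1]_q\\
G_2&[4]_q[2]_{q^3}-1=[7]_q&[7]_q
\end{array}
\]

Finally, choose a prime $p$ dividing $m$, let $p^a$ be the exact power of $p$
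dividing $2d$, and let $\zeta$ have order $p^{a+1}$. Then $\zeta^{2d}$ has order
$p$, so $[m]_{\zeta^d}=0$. By Theorem \ref{criterion}, $\Delta_\zeta(\la)$ is
reducible. \qed

\begin{rmk*}
This section does not use (W2). Together with Lemma \ref{extremal}, it therefore
gives a second proof of Theorem \ref{MT}, independent of complete reducibility.
\end{rmk*}

\end{document}
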